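\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,braket}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}

\title{Optimal Constants in Nussbaum--Szko{\l}a Bounds\\ for Quantum Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error trade-off of a test between two quantum states can be bounded from both sides by the trade-off of their Nussbaum--Szko{\l}a distributions, at the price of a prefactor and a shift of the type-I error. This paper studies the best possible prefactors. For the converse, the optimal prefactor is determined for every pair of type-I error levels. The resulting bound improves on that of Lizarribar-Carrillo, Vazquez-Vilar and Koch and is exact for pure states. For achievability, two bounds are proved for arbitrary states. The first shows that a shift $\delta$ costs a factor of at most $1/(4\delta)$, which cannot be lowered. The second extends the known bound for a pure null hypothesis to all states, up to a factor that tends to one with the relative shift. In this limit it improves the bound of Cheng and Liu by a factor of four, which is optimal. As a consequence, the quantum hypothesis testing relative entropy at level $\varepsilon$ lies between the classical ones at levels $\varepsilon\pm\delta$, up to the optimal correction $\log(1/(4\delta))$.
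\end{abstract}

\section{Introduction}

A binary quantum hypothesis test decides which of two states, $\rho$ or $\sigma$, has been prepared. Its performance is described by the smallest type-II error $\beta_\alpha(\rho,\sigma)$ compatible with a type-I error of at most $\alpha$. This quantity is difficult to analyze when the states do not commute. A standard remedy is to compare it with the same quantity for the classical distributions $P$ and $Q$ introduced by Nussbaum and Szko{\l}a \cite{NS}, to which classical limit theorems apply.

On the converse side, Nussbaum and Szko{\l}a showed that the quantum Bayes error is at least half the classical one. Lizarribar-Carrillo, Vazquez-Vilar and Koch \cite[Th.~1]{LVK} obtained an asymmetric version, which can be written as
\begin{equation}\label{eq:oldconv}
\beta_\alpha(\rho,\sigma)\ge\frac{\alpha'-\alpha}{\alpha'}\,\beta_{\alpha'}(P,Q),\qquad \alpha<\alpha'.
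\end{equation}
They showed that it is tight in the limit of nearly orthogonal pure states. Other converses are based on the fidelity \cite{PBP} and on a harmonic mean of $P$ and $Q$ \cite{CL}.

On the achievability side, the bounds of Li \cite{Li} and of Tomamichel and Hayashi \cite{TH} involve a tail probability of the classical likelihood ratio. Cheng and Liu \cite[Th.~4.2, Prop.~6.3]{CL} proved a harmonic-mean bound and deduced that
\begin{equation}\label{eq:oldach}
\beta_\alpha(\rho,\sigma)\le\frac{1}{1-s}\,\beta_{s\alpha}(P,Q),\qquad 0<s<1.
\end{equation}
Fr\"ob \cite{Froeb} proved the underlying inequality in von Neumann algebras. When $\rho$ is \emph{pure}, \cite[Th.~3]{LVK} gives the stronger bound
\begin{equation}\label{eq:oldpure}
\beta_\alpha(\rho,\sigma)\le\frac{1}{4s(1-s)}\,\beta_{s\alpha}(P,Q),\qquad \tfrac12\le s<1.
\end{equation}
Its proof rests on a secular equation for rank-one perturbations and does not cover mixed $\rho$.

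For many copies of a fixed pair of states, finer asymptotic results have appeared recently. Nuradha \emph{et al.}~\cite{Nuradha} found the exact Chernoff prefactor under a nonlattice condition, and Grootveld and Wilde \cite{GW} established the third-order term in Stein's lemma. These results do not settle how far apart the quantum and classical trade-offs can be for a single, arbitrary pair of states.

This work addresses that question. For all states $\rho$ and $\sigma$, we prove that
\begin{align}
\beta_\alpha(\rho,\sigma)&\ge\frac{\alpha'-\alpha}{\alpha'(1-\alpha')}\,\beta_{\alpha'}(P,Q),\label{eq:new1}\\
\beta_{\alpha+\delta}(\rho,\sigma)&\le\frac{1}{4\delta}\,\beta_{\alpha}(P,Q),\label{eq:new2}\\
\beta_\alpha(\rho,\sigma)&\le\frac{\bigl(1+\sqrt{1-s}\bigr)^3}{4s(1-s)}\,\beta_{s\alpha}(P,Q).\label{eq:new3}
\end{align}
The prefactor in \eqref{eq:new1} is optimal for every pair $(\alpha,\alpha')$. The prefactor in \eqref{eq:new2} is, for every $\delta\le1/2$, the best one that does not depend on $\alpha$. Inequality \eqref{eq:new3} removes the purity assumption from \eqref{eq:oldpure} at the cost of the factor $(1+\sqrt{1-s})^3$. It is asymptotically optimal as $s\to1$, which is the limit used in small-deviations analyses.

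Section~\ref{sec:HT} recalls the testing problem, and Section~\ref{sec:NS} defines the optimal prefactors. Section~\ref{sec:LB} proves \eqref{eq:new1}, and Section~\ref{sec:UB} proves \eqref{eq:new2} and \eqref{eq:new3}. Section~\ref{sec:asymp} considers small shifts. Section~\ref{sec:disc} compares the new bounds with the harmonic-mean and fidelity bounds and states what remains open.

\subsection{Notation}
All Hilbert spaces are finite-dimensional. We write $I$ for the identity, $X^\dagger$ for the adjoint of $X$, and $A\preceq B$ when $B-A$ is positive semidefinite. The projection onto the eigenvectors of $A$ with eigenvalue larger than $u$ is $\{A\succ uI\}$. Inner products $\langle\cdot,\cdot\rangle$ are linear in the second argument.

\section{Hypothesis Testing}\label{sec:HT}

Consider the hypotheses $\mathrm H_0\colon\rho$ and $\mathrm H_1\colon\sigma$. A test is an operator $0\preceq\Pi\preceq I$ that corresponds to the decision $\mathrm H_1$. With $\bar\Pi\triangleq I-\Pi$, the error trade-off is
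\begin{equation}
\beta_\alpha(\rho,\sigma)\triangleq\min\bigl\{\Tr[\sigma\bar\Pi]:\Tr[\rho\Pi]\le\alpha\bigr\}.
\end{equation}
It is convex in $\alpha$ and vanishes at $\alpha=1$. For $A,B\succeq0$, let
\begin{equation}\label{eq:trmin}
\Tr[\min\{A,B\}]\triangleq\min_{0\preceq\Pi\preceq I}\bigl\{\Tr[A\Pi]+\Tr[B\bar\Pi]\bigr\}.
\end{equation}
For unit vectors $e,f$ and $a,b\ge0$, Helstrom's formula \cite{Helstrom} reads
\begin{equation}\label{eq:helstrom}
\Tr[\min\{a\proj e,b\proj f\}]=\tfrac12\Bigl(a+b-\sqrt{(a+b)^2-4ab\,|\langle e,f\rangle|^2}\Bigr).
\end{equation}
We also use the following duality.

\begin{lemma}[{\cite[Lemma~2]{VV}}]\label{lem:dual}
For all states $\rho,\sigma$ and $0\le\alpha\le1$,
\begin{equation}
\beta_\alpha(\rho,\sigma)=\sup_{t\ge0}\bigl\{\Tr[\min\{t\rho,\sigma\}]-t\alpha\bigr\}.
\end{equation}
In particular, $\beta_\alpha(P,Q)=\sup_{t\ge0}\{\sum_x\min(tP_x,Q_x)-t\alpha\}$ for probability distributions $P$ and $Q$.
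\end{lemma}

\section{The Nussbaum--Szko{\l}a Mapping}\label{sec:NS}

For $A,B\succeq0$, fix orthonormal eigenbases and write
\begin{equation}
A=\sum_ia_i\proj{x_i},\qquad B=\sum_jb_j\proj{y_j},\qquad w_{ij}\triangleq|\langle x_i,y_j\rangle|^2 .
\end{equation}
For $A=\rho$ and $B=\sigma$, the Nussbaum--Szko{\l}a distributions are $P_{ij}=a_iw_{ij}$ and $Q_{ij}=b_jw_{ij}$. Their trade-off does not depend on the bases chosen within the eigenspaces.

Let $0\le\alpha<\alpha'<1$. We denote by $c_-(\alpha,\alpha')$ the largest constant and by $c_+(\alpha,\alpha')$ the smallest constant such that
\begin{equation}\label{eq:cpm}
\beta_\alpha(\rho,\sigma)\ge c_-\,\beta_{\alpha'}(P,Q),\qquad
\beta_{\alpha'}(\rho,\sigma)\le c_+\,\beta_\alpha(P,Q)
\end{equation}
hold for all states in all dimensions. In this notation, \eqref{eq:oldconv} and \eqref{eq:oldach} state that $c_-\ge(\alpha'-\alpha)/\alpha'$ and $c_+\le\alpha'/(\alpha'-\alpha)$.

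Upper bounds on $c_+$ will be obtained from trace inequalities by the rescaling argument of \cite[proof of Th.~3]{LVK}, in the following form.

\begin{lemma}\label{lem:transfer}
Let $k_0\ge0$ and $k_1,k_2>0$. Suppose that, for all $A,B\succeq0$,
\begin{equation}\label{eq:transfer}
\Tr[\min\{A,B\}]\le k_0\Tr[A]+\sum_{ij}\min(k_1a_i,k_2b_j)\,w_{ij}.
\end{equation}
Then $\beta_{k_0+k_1\alpha}(\rho,\sigma)\le k_2\,\beta_\alpha(P,Q)$ whenever $0\le\alpha\le1$ and $k_0+k_1\alpha\le1$.
\end{lemma}
\begin{IEEEproof}
Apply \eqref{eq:transfer} to $A=t\rho$ and $B=\sigma$, and put $t'=k_1t/k_2$. This gives
\[
\Tr[\min\{t\rho,\sigma\}]-t(k_0+k_1\alpha)\le k_2\Bigl(\sum_{ij}\min(t'P_{ij},Q_{ij})-t'\alpha\Bigr).
\]
Take the supremum over $t\ge0$ and use Lemma~\ref{lem:dual} on both sides.
\end{IEEEproof}

\section{Error Probability Lower Bound}\label{sec:LB}

\subsection{The Lower Bound}
The proof of \eqref{eq:oldconv} in \cite{LVK} treats each pair $(i,j)$ separately. We instead slice both states into spectral projections and pass to Jordan's principal vectors of each pair of projections (see \cite{Halmos}). This reduces the problem to pure states. A different reduction to rank-one pairs is used for other purposes in \cite{Nuradha}.

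\begin{theorem}\label{thm:conv}
For all states $\rho,\sigma$ and all $0\le\alpha<\alpha'<1$,
\begin{equation}\label{eq:conv}
\beta_\alpha(\rho,\sigma)\ge\frac{\alpha'-\alpha}{\alpha'(1-\alpha')}\,\beta_{\alpha'}(P,Q).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Define
\begin{equation}
k_2=\frac{\alpha'(1-\alpha')}{\alpha'-\alpha},\qquad g=k_2+2\alpha'-1,\qquad k_1=\frac{k_2}{g},\qquad k_0=\frac{\alpha'^2}{g}.
\end{equation}
Since $k_2\ge1-\alpha'$, we have $g\ge\alpha'>0$, so all these constants are positive. The relations $k_1+k_2-k_1k_2=2\alpha'k_1$ and $k_2\alpha=k_2\alpha'-\alpha'(1-\alpha')$ give
\begin{equation}\label{eq:kids}
(k_1+k_2-k_1k_2)^2=4k_0k_1k_2,\qquad k_0+k_1\alpha=\alpha'.
\end{equation}
Fix a test $\Pi$ with $\Tr[\rho\Pi]\le\alpha$.

Consider first two unit vectors $e$ and $f$. Put $w=|\langle e,f\rangle|^2$ and $m=\Tr[\min\{k_1\proj e,k_2\proj f\}]$. By \eqref{eq:helstrom}, $k_1k_2w=m(k_1+k_2-m)$. Hence, by \eqref{eq:kids},
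\[
k_1k_2(w-m)=m(k_1+k_2-k_1k_2-m)\le\tfrac14(k_1+k_2-k_1k_2)^2=k_0k_1k_2 .
\]
Thus $w\le k_0+m$, and the definition \eqref{eq:trmin} of $m$ yields
\begin{equation}\label{eq:vec}
|\langle e,f\rangle|^2\le k_0+k_1\langle e,\Pi e\rangle+k_2\langle f,\bar\Pi f\rangle .
\end{equation}

Next, let $E$ and $F$ be orthogonal projections, and let $EF=\sum_l\sqrt{\omega_l}\ket{e_l}\!\bra{f_l}$ be a singular value decomposition with all $\omega_l>0$. The vectors $e_l$ are orthonormal in the range of $E$, and the vectors $f_l$ are orthonormal in the range of $F$. In particular, there are at most $\Tr[E]$ terms. Moreover, $\langle e_l,f_l\rangle=\langle e_l,EFf_l\rangle=\sqrt{\omega_l}$ and $\sum_l\omega_l=\Tr[EF]$. Summing \eqref{eq:vec} over $l$ gives
\begin{equation}\label{eq:proj}
\Tr[EF]\le k_0\Tr[E]+k_1\Tr[E\Pi]+k_2\Tr[F\bar\Pi].
\end{equation}

Finally, fix $t\ge0$, and for $u>0$ let $E_u=\{t\rho\succ uI\}$ and $F_u=\{\sigma\succ uI\}$. Then
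\[
\int_0^\infty E_u\,du=t\rho,\qquad\int_0^\infty F_u\,du=\sigma,\qquad
\int_0^\infty\Tr[E_uF_u]\,du=\sum_{ij}\min(tP_{ij},Q_{ij}).
\]
Integrating \eqref{eq:proj} and using \eqref{eq:kids}, we obtain
\[
\sum_{ij}\min(tP_{ij},Q_{ij})\le t(k_0+k_1\alpha)+k_2\Tr[\sigma\bar\Pi]=t\alpha'+k_2\Tr[\sigma\bar\Pi].
\]
By Lemma~\ref{lem:dual}, $\beta_{\alpha'}(P,Q)\le k_2\Tr[\sigma\bar\Pi]$. Minimizing over $\Pi$ proves \eqref{eq:conv}.
\end{IEEEproof}

\subsection{Pure-State Discrimination}
Let $\rho=\proj\psi$ and $\sigma=\proj\phi$, with $w=|\langle\psi,\phi\rangle|^2$. For $0\le\alpha\le w$, the two trade-offs are known to be \cite{PBP}, \cite[Sec.~IV-B]{LVK}
\begin{equation}\label{eq:pure}
\beta_\alpha(\rho,\sigma)=\Bigl(\sqrt{w(1-\alpha)}-\sqrt{\alpha(1-w)}\Bigr)^2,\qquad\beta_\alpha(P,Q)=w-\alpha,
\end{equation}
and both vanish for $\alpha\ge w$.

\begin{proposition}\label{prop:pure}
For two pure states and $0\le\alpha<1$, the supremum over $\alpha'$ of the right-hand side of \eqref{eq:conv} equals $\beta_\alpha(\rho,\sigma)$. Furthermore, for all $0\le\alpha<\alpha'<1$,
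\begin{equation}
c_-(\alpha,\alpha')=\frac{\alpha'-\alpha}{\alpha'(1-\alpha')}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $0<\alpha<w<1$. Put $p=\sqrt{\alpha w}$, $q=\sqrt{(1-\alpha)(1-w)}$ and $\Delta=\sqrt{w(1-\alpha)}-\sqrt{\alpha(1-w)}$, and choose $\alpha'=p/(p+q)$. Then
\[
\alpha'-\alpha=\frac{\sqrt{\alpha(1-\alpha)}\,\Delta}{p+q},\qquad
w-\alpha'=\frac{\sqrt{w(1-w)}\,\Delta}{p+q},\qquad
\alpha'(1-\alpha')=\frac{pq}{(p+q)^2}.
\]
By \eqref{eq:pure}, both sides of \eqref{eq:conv} equal $\Delta^2>0$. The remaining cases of the first claim follow by letting $\alpha'\to0$ if $\alpha=0$ and $\alpha'\to1$ if $w=1$; for $\alpha\ge w$ there is nothing to prove.

As $w$ runs through $(\alpha,1)$, so does the above $\alpha'$. Hence equality in \eqref{eq:conv} is attained, with nonzero sides, for every $0<\alpha<\alpha'<1$. For $\alpha=0$ it is attained at $w=1$.
\end{IEEEproof}

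\section{Error Probability Upper Bound}\label{sec:UB}

The harmonic-mean bound amounts to bounding $\Tr[\min\{A,B\}]$ by a weighted sum of $\Tr[(I-X)^\dagger A(I-X)]$ and $\Tr[XBX^\dagger]$ for an arbitrary operator $X$ \cite{CL,Froeb}. We keep this starting point and add a third quantity, $\Tr[Y^\dagger AY]$, where $Y$ solves $XB=AY$. The tests are built by truncating singular values. Throughout this section, $J\triangleq I-X$.

The first lemma chooses $X$ and $Y$ so that all three quantities become classical.

\begin{lemma}\label{lem:XY}
Let $A,B\succeq0$, $s>0$, and $0\le\eta<2\theta$. There are operators $X$ and $Y$ with $XB=AY$ such that
\begin{equation}\label{eq:XY}
\frac1s\Tr[J^\dagger AJ]+s\theta^2\Tr[Y^\dagger AY]+\eta\Tr[XBX^\dagger]
\le\sum_{ij}\min\Bigl(\frac{a_i}{s},\frac{\theta^2b_j}{2\theta-\eta}\Bigr)w_{ij}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $a_i>0$, put $g_{ij}=s\theta^2b_j^2/a_i+\eta b_j$ and $\chi_{ij}=a_i/(a_i+sg_{ij})$, and define
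\[
\langle x_i,Xy_j\rangle=\chi_{ij}\langle x_i,y_j\rangle,\qquad
\langle x_i,Yy_j\rangle=\frac{b_j}{a_i}\chi_{ij}\langle x_i,y_j\rangle .
\]
For $a_i=0$, set both matrix elements to zero. Then $XB=AY$, and the left-hand side of \eqref{eq:XY} equals
\[
\sum_{ij:\,a_i>0}\Bigl(\frac{a_i}{s}(1-\chi_{ij})^2+g_{ij}\chi_{ij}^2\Bigr)w_{ij}
=\sum_{ij:\,a_i>0}\frac{a_ig_{ij}}{a_i+sg_{ij}}\,w_{ij}.
\]
The last fraction is at most $a_i/s$, and it vanishes if $b_j=0$. If $b_j>0$, put $z=a_i/(sb_j)$. The fraction then equals $b_jz(\theta^2+\eta z)/(z^2+\eta z+\theta^2)$. This is at most $\theta^2b_j/(2\theta-\eta)$, because
\[
\theta^2(z^2+\eta z+\theta^2)-(2\theta-\eta)\,z\,(\theta^2+\eta z)=\bigl((\theta-\eta)z-\theta^2\bigr)^2\ge0 .
\]
\end{IEEEproof}

Let $\delta>0$, and let $M=\sum_k\nu_k\ket{p_k}\!\bra{q_k}$ be a singular value decomposition of an operator $M$, where $\{p_k\}$ and $\{q_k\}$ are orthonormal bases and $\nu_k\ge0$. We define the \emph{$\delta$-truncations} of $M$ by
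\begin{equation}\label{eq:trunc}
T=\sum_k\tau_k\proj{q_k},\qquad T'=\sum_k\tau_k\proj{p_k},\qquad\tau_k=\min(1,\nu_k^2/\delta).
\end{equation}
The next lemma trades the weight of $B$ on $T$ for a weight of $A$ on $T'$.

\begin{lemma}\label{lem:trade}
Let $A,B\succeq0$ and $XB=AY$. Let $C$ be any operator, and let $T,T'$ be the $\delta$-truncations of $M=C^\dagger X$. Then, for all $s,L>0$,
\begin{equation}\label{eq:trade}
L\Tr[BT]\le\frac\delta s\Tr[C^\dagger AC\,T']+\frac{sL^2}{4\delta^2}\Tr[Y^\dagger AY].
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $Z=\sum_{k:\nu_k>0}(\tau_k/\nu_k)\ket{p_k}\!\bra{q_k}$. Then $Z^\dagger M=T$. Since $\tau_k\le\nu_k^2/\delta$, we also have $ZZ^\dagger\preceq T'/\delta$. By the Cauchy--Schwarz inequality,
\[
\Tr[BT]=\Tr[Z^\dagger C^\dagger XB]=\Tr[(CZ)^\dagger AY]
\le\sqrt{\delta^{-1}\Tr[C^\dagger AC\,T']\,\Tr[Y^\dagger AY]}.
\]
Multiply by $L$ and apply the inequality between the arithmetic and geometric means.
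\end{IEEEproof}

\subsection{Additive Shift}

\begin{theorem}\label{thm:add}
For all $A,B\succeq0$ and $\delta>0$,
\begin{equation}\label{eq:addtrace}
\Tr[\min\{A,B\}]\le\delta\Tr[A]+\sum_{ij}\min\Bigl(a_i,\frac{b_j}{4\delta}\Bigr)w_{ij}.
\end{equation}
Consequently, for all states $\rho,\sigma$ and $0\le\alpha\le1-\delta$,
\begin{equation}\label{eq:add}
\beta_{\alpha+\delta}(\rho,\sigma)\le\frac1{4\delta}\,\beta_\alpha(P,Q).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Take $X$ and $Y$ from Lemma~\ref{lem:XY} with $s=1$, $\theta=1/(2\delta)$ and $\eta=0$. Let $T,T'$ be the $\delta$-truncations of $M=X$. The number $h_k=\nu_k^2+\delta(1-\tau_k)=\max(\nu_k^2,\delta)$ satisfies $\tau_kh_k=\nu_k^2$. Hence, for every vector $e$,
\[
2\Real\langle e,Xe\rangle\le\sum_k2\nu_k|\langle p_k,e\rangle|\,|\langle q_k,e\rangle|
\le\sum_k\bigl(\tau_k|\langle q_k,e\rangle|^2+h_k|\langle p_k,e\rangle|^2\bigr).
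\]
That is, $X+X^\dagger\preceq T+XX^\dagger+\delta(I-T')$, which is equivalent to
\begin{equation}\label{eq:addtest}
I-T\preceq JJ^\dagger+\delta(I-T').
\end{equation}
We use the test $\Pi=I-T$. Combining \eqref{eq:addtest} with Lemma~\ref{lem:trade} for $C=I$ and $s=L=1$, the terms in $T'$ cancel:
\[
\Tr[A\Pi]+\Tr[B\bar\Pi]\le\delta\Tr[A]+\Tr[J^\dagger AJ]+\frac1{4\delta^2}\Tr[Y^\dagger AY].
\]
Now \eqref{eq:XY} gives \eqref{eq:addtrace}, and Lemma~\ref{lem:transfer} gives \eqref{eq:add}.
\end{IEEEproof}

\subsection{Multiplicative Shift}
The term $\delta\Tr[A]$ in \eqref{eq:addtrace} is wasteful when the type-I error is small. To remove it, we need a version of \eqref{eq:addtest} whose entire right-hand side is enclosed between $J$ and $J^\dagger$. This is achieved by truncating $J^\dagger X$ instead of $X$.

\begin{lemma}\label{lem:test}
Let $X$ be any operator, $0<\delta<1$, and $r=\sqrt\delta$. Let $T,T'$ be the $\delta$-truncations of $M=J^\dagger X$. There is a test $\Pi$ such that
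\begin{align}
\Pi&\preceq\frac1{1-\delta}\,J(I-\delta T')J^\dagger,\label{eq:testA}\\
\bar\Pi&\preceq\frac{1+r}{1-r}\,T+\frac1{r(1-r)}\,X^\dagger X.\label{eq:testB}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:test}.
\end{IEEEproof}

\begin{theorem}\label{thm:mult}
Let $0<s<1$ and $K(s)\triangleq(1+\sqrt{1-s})^3/\bigl(4s(1-s)\bigr)$. For all $A,B\succeq0$,
\begin{equation}\label{eq:multtrace}
\Tr[\min\{A,B\}]\le\sum_{ij}\min\Bigl(\frac{a_i}{s},K(s)\,b_j\Bigr)w_{ij}.
\end{equation}
Consequently, for all states $\rho,\sigma$ and $0\le\alpha\le1$,
\begin{equation}\label{eq:mult}
\beta_\alpha(\rho,\sigma)\le K(s)\,\beta_{s\alpha}(P,Q).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Put $\delta=1-s$, $r=\sqrt\delta$, and
\[
L=\frac{1+r}{1-r},\qquad\theta=\frac{L}{2\delta},\qquad\eta=\frac1{r(1-r)}.
\]
Then
\[
2\theta-\eta=\frac1{r^2(1-r)}>0,\qquad
\frac{\theta^2}{2\theta-\eta}=\frac{(1+r)^2}{4r^2(1-r)}=K(s).
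\]
Take $X$ and $Y$ from Lemma~\ref{lem:XY} with these parameters, and take $\Pi$ from Lemma~\ref{lem:test}. By \eqref{eq:testA},
\[
\Tr[A\Pi]\le\frac1s\Tr[J^\dagger AJ]-\frac\delta s\Tr[J^\dagger AJ\,T'].
\]
By \eqref{eq:testB} and Lemma~\ref{lem:trade} with $C=J$,
\[
\Tr[B\bar\Pi]\le\frac\delta s\Tr[J^\dagger AJ\,T']+s\theta^2\Tr[Y^\dagger AY]+\eta\Tr[XBX^\dagger].
\]
The two right-hand sides add up to the left-hand side of \eqref{eq:XY}, which proves \eqref{eq:multtrace}. Lemma~\ref{lem:transfer} with $k_0=0$ and $k_1=1/s$ gives \eqref{eq:mult}.
\end{IEEEproof}

Exchanging $A$ and $B$ in \eqref{eq:multtrace} gives the companion bound $\beta_\alpha(\rho,\sigma)\le s^{-1}\beta_{\alpha/K(s)}(P,Q)$.

\subsection{Tightness}
To bound $c_+$ from below, we adapt the qubit example of Cheng and Liu that is reproduced in \cite[Sec.~V]{LVK}. For $m,w\in(0,1]$ and $\epsilon\in(0,1)$, let $\ket\psi=\sqrt{1-w}\ket0+\sqrt w\ket1$ and
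\begin{equation}\label{eq:example}
\rho=m\proj\psi+(1-m)\proj2,\qquad\sigma=(1-\epsilon)\proj0+\epsilon\proj1 .
\end{equation}

\begin{proposition}\label{prop:tight}
Let $0\le\alpha<\alpha'<1$.
\begin{enumerate}
\item If $\alpha'\ge(1+\alpha)/2$, then $c_+(\alpha,\alpha')=(1-\alpha')/(1-\alpha)^2$. In particular, $c_+(1-2\delta,1-\delta)=1/(4\delta)$ for $0<\delta\le1/2$.
\item If $\alpha'\le2\alpha/(1+\alpha)$ and $s=\alpha/\alpha'$, then
\begin{equation}\label{eq:tight}
1\le4s(1-s)\,c_+(\alpha,\alpha')\le\bigl(1+\sqrt{1-s}\bigr)^3 .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
In \eqref{eq:example}, take $\alpha'<m\le1$ and $w=1-\alpha/m$. Consider the classical test that accepts $\mathrm H_0$ only on the eigenvector pairs $(\psi,1)$ and $(2,2)$. Its type-I error is $m(1-w)=\alpha$ and its type-II error is $\epsilon w$. Hence $\beta_\alpha(P,Q)\le\epsilon w$.

Next, define $t$ by $1/(tm)=w/\epsilon+(1-w)/(1-\epsilon)=\langle\psi,\sigma^{-1}\psi\rangle$, with the inverse taken on the support of $\sigma$. Then $tm\proj\psi\preceq\sigma$, so $\Tr[\min\{t\rho,\sigma\}]=tm$. By Lemma~\ref{lem:dual},
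\begin{equation}\label{eq:exlow}
\beta_{\alpha'}(\rho,\sigma)\ge t(m-\alpha')=\frac{m-\alpha'}{m}\Bigl(\frac w\epsilon+\frac{1-w}{1-\epsilon}\Bigr)^{-1}.
\end{equation}
Dividing by $\epsilon w$ and letting $\epsilon\to0$ gives
\begin{equation}\label{eq:cpluslow}
c_+(\alpha,\alpha')\ge\frac{m(m-\alpha')}{(m-\alpha)^2},\qquad\alpha'<m\le1.
\end{equation}

For part 1), the lower bound is \eqref{eq:cpluslow} with $m=1$. For the upper bound, let $\alpha''=(1+\alpha)/2$. Convexity of the trade-off and Theorem~\ref{thm:add} with $\delta=(1-\alpha)/2$ give
\[
\beta_{\alpha'}(\rho,\sigma)\le\frac{1-\alpha'}{1-\alpha''}\,\beta_{\alpha''}(\rho,\sigma)\le\frac{1-\alpha'}{(1-\alpha)^2}\,\beta_\alpha(P,Q).
\]

For part 2), the hypothesis ensures that $m=\alpha\alpha'/(2\alpha-\alpha')$ lies in $(\alpha',1]$. For this $m$, the right-hand side of \eqref{eq:cpluslow} equals $\alpha'^2/(4\alpha(\alpha'-\alpha))=1/(4s(1-s))$. The upper bound in \eqref{eq:tight} is Theorem~\ref{thm:mult}.
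\end{IEEEproof}

\section{Asymptotic Analysis}\label{sec:asymp}

Asymptotic arguments use the hypothesis testing relative entropy $D_h^\varepsilon\triangleq-\log\beta_\varepsilon$ together with a small shift $\delta$ of the error level. We first give bounds that are uniform in $\varepsilon$.

\begin{corollary}\label{cor:sandwich}
Let $0<\delta<1/2$. For all states $\rho$ and $\sigma$,
\begin{align}
D_h^\varepsilon(\rho\|\sigma)&\le D_h^{\varepsilon+\delta}(P\|Q)+\log\frac1{4\delta},&&0\le\varepsilon<1-\delta,\label{eq:Dup}\\
D_h^\varepsilon(\rho\|\sigma)&\ge D_h^{\varepsilon-\delta}(P\|Q)-\log\frac1{4\delta},&&\delta\le\varepsilon<1.\label{eq:Dlow}
\end{align}
In neither inequality can $\log(1/(4\delta))$ be replaced by a smaller number depending only on $\delta$.
\end{corollary}
\begin{IEEEproof}
Inequality \eqref{eq:Dup} follows from Theorem~\ref{thm:conv} and $\alpha'(1-\alpha')\le1/4$. By Proposition~\ref{prop:pure}, it is tight at $\varepsilon=1/2-\delta$. Inequality \eqref{eq:Dlow} is Theorem~\ref{thm:add}. By Proposition~\ref{prop:tight}, it is tight at $\varepsilon=1-\delta$.
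\end{IEEEproof}

At a fixed error level, both optimal prefactors are now known to leading order in the shift.

\begin{corollary}\label{cor:small}
Fix $0<\varepsilon<1$. As $\delta\downarrow0$,
\begin{equation}
c_-(\varepsilon,\varepsilon+\delta)=\frac{\delta}{\varepsilon(1-\varepsilon)}\bigl(1+O(\delta)\bigr),\qquad
c_+(\varepsilon,\varepsilon+\delta)=\frac{\varepsilon}{4\delta}\bigl(1+O(\sqrt\delta)\bigr).
\end{equation}
\end{corollary}
\begin{IEEEproof}
The first expansion follows from Proposition~\ref{prop:pure}. The second follows from \eqref{eq:tight} with $1-s=\delta/(\varepsilon+\delta)$, since $\varepsilon+\delta\le2\varepsilon/(1+\varepsilon)$ for small $\delta$.
\end{IEEEproof}

In this limit, the earlier bounds \eqref{eq:oldconv} and \eqref{eq:oldach} are off by the factors $1/(1-\varepsilon)$ and $4$, respectively. For $n$ copies and a shift of order $n^{-1/2}$, as in \cite[Sec.~VI-A]{LVK}, the new bounds therefore gain $\log(1/(1-\varepsilon))$ and $\log4$ in the constant terms. They do not change the logarithmic terms. In particular, they do not recover the third-order term $\frac12\log n$ established in \cite{CL,GW}.

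\section{Discussion}\label{sec:disc}

\subsection{Comparison with Existing Converse Bounds}
Theorem~\ref{thm:conv} improves \eqref{eq:oldconv} by the factor $1/(1-\alpha')$ for all states, and by Proposition~\ref{prop:pure} no further gain in the prefactor is possible.

The theorem can also exceed the two other converses simultaneously. The harmonic-mean converse \cite{CL} is
\[
\beta_\alpha(\rho,\sigma)\ge\sup_{t\ge0}\Bigl\{\sum_{ij}\frac{tP_{ij}Q_{ij}}{tP_{ij}+Q_{ij}}-t\alpha\Bigr\}.
\]
The fidelity converse \cite{PBP} is the quantum trade-off in \eqref{eq:pure} with $w$ replaced by the squared fidelity. Take $\rho=\proj\psi$ and $\sigma=\epsilon\proj\phi+(1-\epsilon)\proj\xi$, where $\xi$ is orthogonal to $\psi$ and $\phi$, and let $0<\alpha<w=|\langle\psi,\phi\rangle|^2<1$. Both trade-offs in \eqref{eq:pure} are then multiplied by $\epsilon$, so Theorem~\ref{thm:conv} remains exact and gives
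\[
\frac{\epsilon\,(w-\alpha)^2}{\bigl(\sqrt{w(1-\alpha)}+\sqrt{\alpha(1-w)}\bigr)^2}.
\]
The harmonic-mean converse gives the strictly smaller value $\epsilon(w-\alpha)^2/(\sqrt w+\sqrt\alpha)^2$. The fidelity converse is trivial as soon as $\epsilon w\le\alpha$.

We do not claim that Theorem~\ref{thm:conv} dominates these two bounds for all states. For instance, the harmonic-mean converse gives the correct third-order term for many copies.

\subsection{Comparison with Existing Achievability Bounds}
Theorem~\ref{thm:add} improves on \eqref{eq:oldach} whenever the quantum type-I error $\alpha+\delta$ exceeds $1/4$. Theorem~\ref{thm:mult} improves on \eqref{eq:oldach} at every error level when $s>12\sqrt3-20\approx0.785$, and the ratio of the two prefactors tends to $4$ as $s\to1$. Unlike \eqref{eq:oldpure}, both theorems apply to mixed $\rho$.

The gain is not recovered by keeping the full harmonic-mean bound \cite[Th.~4.2]{CL},
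\begin{equation}\label{eq:HMup}
\Tr[\min\{A,B\}]\le\inf_{0<s<1}\sum_{ij}\frac{a_ib_j}{(1-s)a_i+sb_j}\,w_{ij}.
\end{equation}
Consider \eqref{eq:example} with $m=1$, at the level $\alpha'=1-w/2$. Theorem~\ref{thm:add} with $\delta=w/2$ gives $\beta_{\alpha'}(\rho,\sigma)\le\epsilon/2$, which by \eqref{eq:exlow} is tight to leading order as $\epsilon\to0$. Now evaluate \eqref{eq:HMup} at $A=t\rho$ and $B=\sigma$ with $t=4\epsilon/w$. As $\epsilon\to0$, its right-hand side divided by $t$ tends to
\[
\inf_{0<s<1}\Bigl\{\frac{1-w}{s}+\frac{w^2}{4-s(4-w)}\Bigr\}
\ge\frac14\Bigl(\sqrt{(1-w)(4-w)}+w\Bigr)^2=1-\frac w4+O(w^2),
\]
where we used the Cauchy--Schwarz inequality. After subtracting $t\alpha'$, the bound obtained from \eqref{eq:HMup} and Lemma~\ref{lem:dual} is therefore at least $\epsilon(1-O(w))$ in this limit. For small $w$, this is about twice the true value.

Two questions remain open here. First, we do not know whether the factor $(1+\sqrt{1-s})^3$ in \eqref{eq:tight} can be removed for $s$ close to one. Second, our bounds do not decide whether $\Tr[\min\{A,B\}]\le\frac43\sum_{ij}\min(a_i,b_j)w_{ij}$ for all $A,B\succeq0$. This was asked in \cite{CL} and proved in \cite{LVK} when one operator has rank one.

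\appendices
\section{Proof of Lemma~\ref{lem:test}}\label{app:test}

Let $S=(I-T)^{1/2}$ and define
\begin{equation}\label{eq:Gdef}
G\triangleq S\,(J^\dagger J+X^\dagger X)\,S+T,\qquad\Pi\triangleq JS\,G^{-1}SJ^\dagger .
\end{equation}
Since $J+X=I$, we have $J^\dagger J+X^\dagger X\succeq I/2$. Hence $G\succeq I/2$, and $G$ is invertible. We use twice the elementary fact that
\begin{equation}\label{eq:fact}
G\succeq V^\dagger V\quad\Longrightarrow\quad VG^{-1}V^\dagger\preceq I ,
\end{equation}
which holds because $VG^{-1/2}$ is then a contraction. With $V=JS$, it shows that $0\preceq\Pi\preceq I$.

\subsection{Proof of \eqref{eq:testA}}
Expanding $J=I-X$ gives $J^\dagger J+X^\dagger X=I-M-M^\dagger$. Since $S^2+T=I$, it follows that
\begin{equation}\label{eq:Galt}
G=I-S(M+M^\dagger)S .
\end{equation}
By \eqref{eq:trunc}, either $\nu_k^2=\delta\tau_k$ or $\tau_k=1$. In both cases,
\begin{equation}\label{eq:nutau}
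\nu_k^2(1-\tau_k)=\delta\,\tau_k(1-\tau_k).
\end{equation}
Put $D=\delta(I-T')$. For every vector $v$, \eqref{eq:nutau} gives
\begin{align*}
2\Real\langle Sv,MSv\rangle
&\le\sum_k2\sqrt{\delta\tau_k(1-\tau_k)}\;|\langle p_k,Sv\rangle|\,|\langle q_k,v\rangle|\\
&\le\sum_k\bigl(\delta(1-\tau_k)|\langle p_k,Sv\rangle|^2+\tau_k|\langle q_k,v\rangle|^2\bigr)
=\langle v,(SDS+T)v\rangle .
\end{align*}
Together with \eqref{eq:Galt}, this shows that $G\succeq S(I-D)S$. Applying \eqref{eq:fact} with $V=(I-D)^{1/2}S$, we obtain
\[
SG^{-1}S\preceq(I-D)^{-1}\preceq\frac{I-\delta T'}{1-\delta}.
\]
The last step holds eigenvalue by eigenvalue, since $(1-\delta+\delta\tau)(1-\delta\tau)=1-\delta+\delta^2\tau(1-\tau)\ge1-\delta$ for $0\le\tau\le1$. Multiplying by $J$ on the left and by $J^\dagger$ on the right proves \eqref{eq:testA}.

\subsection{Proof of \eqref{eq:testB}}
Fix a vector $e$, and put
\[
d=Te,\qquad u=e-d=S^2e,\qquad n=Xu .
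\]
For all vectors $y$ and $v$, we have $\langle y,G^{-1}y\rangle\ge2\Real\langle y,v\rangle-\langle v,Gv\rangle$. Taking $y=SJ^\dagger e$ and $v=Se$, and using \eqref{eq:Gdef}, gives
\[
\langle e,\Pi e\rangle\ge2\Real\langle e,Ju\rangle-\|Ju\|^2-\|n\|^2-\langle e,T(I-T)e\rangle .
\]
Since $e-Ju=d+n$, it follows that
\begin{equation}\label{eq:Edef}
\langle e,\bar\Pi e\rangle\le\mathcal E\triangleq\|d+n\|^2+\|n\|^2+\langle e,T(I-T)e\rangle .
\end{equation}
Note that $\|n\|^2\le\mathcal E$.

To estimate $\mathcal E$, we use $Xd=Xe-n$ to write
\[
\langle d,Mu\rangle=\langle Jd,n\rangle=\langle d,n\rangle-\langle Xe,n\rangle+\|n\|^2 .
\]
Expanding the square in \eqref{eq:Edef} and using $\|d\|^2=\langle e,T^2e\rangle$, we then find
\begin{equation}\label{eq:Eid}
\mathcal E=\langle e,Te\rangle+2\Real\langle d,Mu\rangle+2\Real\langle Xe,n\rangle .
\end{equation}
By \eqref{eq:nutau}, $\|Mu\|^2=\delta\sum_k\tau_k(1-\tau_k)^2|\langle q_k,e\rangle|^2$. Since $\delta=r^2$,
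\[
2\Real\langle d,Mu\rangle\le r\|d\|^2+\frac1r\|Mu\|^2
=r\sum_k\tau_k\bigl(\tau_k+(1-\tau_k)^2\bigr)|\langle q_k,e\rangle|^2\le r\langle e,Te\rangle .
\]
Furthermore,
\[
2\Real\langle Xe,n\rangle\le\frac1r\|Xe\|^2+r\|n\|^2\le\frac1r\|Xe\|^2+r\,\mathcal E .
\]
Inserting both estimates into \eqref{eq:Eid} yields
\[
(1-r)\,\mathcal E\le(1+r)\langle e,Te\rangle+\frac1r\|Xe\|^2 .
\]
In view of \eqref{eq:Edef}, this proves \eqref{eq:testB}.

\end{document}
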